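\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}

\title[Optimal injectivity radius thresholds]{Optimal injectivity radius
thresholds for 3-manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed 3-manifold with scalar curvature at least $6$ and
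injectivity radius at least $\pi/2$ is a 3-sphere, a 2-sphere bundle over
the circle or the round projective space. We also prove a Bonnet--Myers
type theorem: a complete 3-manifold with scalar curvature at least $6$ and
injectivity radius at least $\pi/\sqrt3$ is either covered by the round
cylinder or is a 3-sphere of diameter less than $4\pi$. Neither threshold
can be lowered. The second result comes from a version of the sharp area
bound of Bray, Brendle and Neves which holds, with no error term, in bands
of finite width.
\end{abstract}

\maketitle

By a theorem of Green \cite{Green}, a closed Riemannian 3-manifold with
$\scal_g\geq6$ has $\inj_g\leq\pi$. Richard asked what can be said about the
manifolds for which the injectivity radius is large, and proved:

\begin{theorem}[\cite{Richard}]\label{thmR}
Let $(M^3,g)$ be complete, with $\scal_g\geq6$ and $\inj_g>r>2\pi/3$. Then
$M$ is a lens space whose fundamental group has odd order (possibly
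$\Sp^3$), and
\[\diam(M,g)\leq 2r+\frac{2\pi}{3}\Big(1-\frac{4\pi^2}{9r^2}\Big)^{-1/2}.\]
\end{theorem}

The example to compare with is the \emph{round cylinder}
$\Sp^2(1/\sqrt3)\times\R$, which has scalar curvature $6$ and injectivity
radius $\pi/\sqrt3$. For open manifolds, Ge and Li \cite{GeLi} extended the
bound $2\pi/3$ to the conjugate radius, and Liu \cite{Liu} lowered it to
$\pi/\sqrt3$. Chow and Wan \cite{ChowWan} proved a systolic inequality which
gives $\inj_g\leq\pi/2$ on all non simply connected spherical space forms.
Taken together, the last two results show that $\scal_g\geq6$ and
$\inj_g>\pi/\sqrt3$ force $M$ to be a sphere. Liu also proves a local
estimate \cite[Theorem 1.4]{Liu}. It involves a ball whose radius tends to
infinity as the injectivity radius decreases to $\pi/\sqrt3$, in the same way
as the bound of Theorem \ref{thmR} blows up at $2\pi/3$. This leaves open:

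\begin{question}
Which manifolds appear when the injectivity radius drops below that of the
cylinder? Can the diameter really be large when the injectivity radius is
just above that of the cylinder?
\end{question}

We first extend the classification down to $\pi/2$. Throughout, the manifold
$M$ is connected and has no boundary.

\begin{theorem}\label{thmtop}
Let $(M^3,g)$ be closed, with $\scal_g\geq6$ and $\inj_g\geq\pi/2$. Then
either $(M,g)$ is isometric to the round $\RP^3$ of curvature $1$, or $M$ is
diffeomorphic to $\Sp^3$, to $\Sp^2\times\Sp^1$ or to the nonorientable
$\Sp^2$-bundle over $\Sp^1$.
\end{theorem}

All four cases occur, the two bundles being quotients of the round cylinder
with a long circle factor. So exactly three closed 3-manifolds carry a metric
with $\scal_g\geq6$ and $\inj_g>\pi/2$.

Our main result is that the answer to the second question is negative. We set
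\[D_0=\frac{10\pi}{3}+\frac{\pi}{\sqrt3}\simeq3.91\pi.\]

\begin{theorem}\label{thmdiam}
Let $(M^3,g)$ be complete, with $\scal_g\geq6$ and $\inj_g\geq\pi/\sqrt3$.
Then either the universal cover of $(M,g)$ is the round cylinder, or $M$ is
diffeomorphic to $\Sp^3$ and $\diam(M,g)\leq D_0$.
\end{theorem}

This covers the whole range in which a diameter bound can hold. Indeed, for
every $r<\pi/\sqrt3$ there are metrics on $\Sp^3$ with $\scal_g\geq6$,
$\inj_g\geq r$ and arbitrarily large diameter (Appendix \ref{secex}). With a
strict inequality, it is enough to make the assumptions on one ball of
universal radius.

\begin{theorem}\label{thmloc}
Let $(M^3,g)$ be complete. Assume that at every point of some ball of radius
$4\pi$ the scalar curvature is at least $6$ and the injectivity radius is
greater than $\pi/\sqrt3$. Then $M$ is diffeomorphic to $\Sp^3$ and
$\diam(M,g)\leq D_0$.
\end{theorem}

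Behind these two theorems is a statement about scalar curvature alone. When
$\scal_g\geq6$, stable minimal spheres have area at most $4\pi/3$ \cite{BBN}.
In a band of width $w$, Gromov's $\mu$-bubbles \cite{Gromov4} give separating
spheres of area at most $4\pi/3+O(w^{-2})$. This error term is what causes
the blow-up mentioned above. We show that it disappears at finite width.

\begin{theorem}\label{thmband}
Let $(M^3,g)$ be complete and simply connected, let $p,q\in M$, and let
$0<a<b<d(p,q)$ with $b-a>10\pi/3$. Assume that $\scal_g\geq6$ on
$V=\{a<d(p,\cdot)<b\}$. Then $V$ contains an embedded sphere which separates
$p$ from $q$ and has area at most $4\pi/3$.
\end{theorem}

To prove it we deform the prescribed mean curvature until the minimizer
jumps, and we show that the jump loses more area than the error term. In
order to pass from areas to the injectivity radius we need a sharp lower
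bound for the area of essential spheres, Theorem \ref{thmarea}. This is the
counterpart for the area of Liu's eigenvalue bound \cite[Theorem 1.2]{Liu}.
Theorem \ref{thmtop} follows by combining it with a gap theorem of Xu
\cite{Xu} and with \cite{BBEN,ChowWan}.

We do not expect the constant $D_0$ to be optimal, and we have not been able
to find the best one. Our arguments are specific to dimension 3.

The paper is organized as follows. Section \ref{secknown} collects the
results we quote. Section \ref{secarea} contains the area bound, and section
\ref{sectop} the proof of Theorem \ref{thmtop}. Theorem \ref{thmband} is
proved in section \ref{secband}, which can be read right after section
\ref{secknown}. Theorems \ref{thmdiam} and \ref{thmloc} are proved in section
\ref{secdiam}.

\section{Systolic inequalities and \texorpdfstring{$\mu$}{mu}-bubbles}
\label{secknown}

We write $|\cdot|$ for the area, $\Len$ for the length and $K$ for the Gauss
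curvature. The least length of a noncontractible loop is denoted by $\sys_g$;
it is at least $2\inj_g$.

\begin{theorem}[{\cite{BBEN}, \cite[Corollary 1.4]{ChowWan}}]\label{thmsys}
Let $(M^3,g)$ be closed with $\scal_g\geq6$. Assume that $M$ contains an
embedded $\RP^2$, or that $M$ is diffeomorphic to a non simply connected
spherical space form. Then $\sys_g\leq\pi$, with equality only for the round
$\RP^3$.
\end{theorem}

\begin{theorem}[\cite{Xu}]\label{thmXu}
Let $(M^3,g)$ be closed and orientable, with $\scal_g\geq6$ and
$\pi_2(M)\neq0$. If $M$ is not covered by $\Sp^2\times\Sp^1$, then the
infimum of the areas of homotopically nontrivial immersed spheres is at most
$4\pi\frac{2-\sqrt2}{4-\sqrt2}\simeq0.91\pi$.
\end{theorem}

\begin{theorem}[\cite{BBN,MM}]\label{thmsplit}
Let $(M^3,g)$ have $\scal_g\geq2$ and let $\Sigma$ be an embedded sphere of
area $4\pi$. If all normal graphs close enough to $\Sigma$ have area at least
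$4\pi$, then a tubular neighborhood of $\Sigma$ is isometric to
$\Sp^2(1)\times(-\eps,\eps)$.
\end{theorem}

We next recall the standard facts on $\mu$-bubbles, see
\cite{Gromov4,ChodoshLi}. Let $N^3$ be compact, with boundary
$\partial_{\rm in}\sqcup\partial_{\rm out}$ of outward mean curvature
$H_{\partial N}$. Let $h$ be a smooth function with
\begin{equation}\label{barrier}
h>-H_{\partial N}\text{ on }\partial_{\rm in},\qquad
h<H_{\partial N}\text{ on }\partial_{\rm out}.
\end{equation}
Consider the sets $\Omega$ of finite perimeter which contain a neighborhood
of $\partial_{\rm in}$ and avoid a neighborhood of $\partial_{\rm out}$, and
the functional
\[\F(\Omega)=|\partial\Omega|+\int_{N\setminus\Omega}h,\]
where $\partial\Omega$ is the boundary in the interior of $N$. It has
minimizers, and their boundaries are smooth closed surfaces with outward mean
curvature $h$. If $h_j\to h$ smoothly, minimizers for $h_j$ subconverge
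smoothly to a minimizer for $h$. On each component $\Sigma$ of the boundary
of a minimizer, with outward normal $\nu$, the second variation gives for all
$u\in C^\infty(\Sigma)$
\begin{equation}\label{stab}
\int_\Sigma|\nabla u|^2+Ku^2\geq\int_\Sigma Pu^2,\qquad
P=\tfrac12\scal_g+\tfrac34h^2+\partial_\nu h.
\end{equation}

We will use the following local form of the diameter estimate of Schoen and
Yau \cite{SY}, whose short proof we recall.

\begin{lemma}\label{lemcross}
Let $\Sigma$ be a closed connected surface satisfying \eqref{stab} and let
$s:\Sigma\to\R$ be $1$-Lipschitz. Assume that $P\geq1$ on
$\{\alpha\leq s\leq\beta\}$, where $\beta-\alpha>2\pi/\sqrt3$. Then one of
the sets $\{s\leq\alpha\}$ and $\{s\geq\beta\}$ is empty.
\end{lemma}

\begin{proof}
Let $e^\varphi$ be a first eigenfunction of $-\Delta+K-P$, so that
$K-\Delta\varphi\geq P+|\nabla\varphi|^2$. If both sets are nonempty, join
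them by a shortest curve for the metric $e^{2\varphi}g$. This curve lies in
$\{\alpha\leq s\leq\beta\}$ and its $g$-length is at least $\beta-\alpha$.
Parametrize it by $g$-arclength and apply its index form to
$e^{\varphi/2}z$, where $z$ vanishes at both ends. We get
\[\int z^2\leq\int z'^2+\varphi'zz'-\tfrac34\varphi'^2z^2
\leq\tfrac43\int z'^2 .\]
Hence its $g$-length is at most $2\pi/\sqrt3$, a contradiction.
\end{proof}

\section{An area bound for essential spheres}\label{secarea}

\begin{theorem}\label{thmarea}
Let $\Sigma$ be a Riemannian 2-sphere, $U$ an open subset of a complete
manifold $M$, and $f:\Sigma\to U$ an isometric immersion with
$f_*[\Sigma]\neq0$ in $H_2(U;\R)$. Assume that the injectivity radius of $M$
is at least $r$ at each point of $f(\Sigma)$, and that the minimizing
geodesic from $f(x)$ to $f(y)$ lies in $U$ whenever $d_\Sigma(x,y)<r$. Then
\[|\Sigma|\geq\frac{4r^2}{\pi}.\]
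\end{theorem}

Coning in $M$ selects a small side for each short simple closed curve of
$\Sigma$. We will show that if the area were too small, a consistent choice
of small sides would survive along the Ricci flow of $\Sigma$ up to the
extinction time.

We orient $\Sigma$. Discs are closed and embedded, with piecewise smooth
boundary and no cusps. Paths and loops are Lipschitz, and \emph{convergence}
means uniform convergence with bounded lengths. A \emph{filling} of a loop
$\gamma$ is a winding number function, that is, an integer valued
$u\in L^1(\Sigma)$ with $\int_\Sigma u\,d\omega=\int_\gamma\omega$ for all
$1$-forms $\omega$. Fillings exist and are unique up to adding an integer. If
$\gamma_j\to\gamma$, the area of the geodesic homotopy between these loops
tends to $0$. So each filling of $\gamma$ is an $L^1$ limit of fillings of
the $\gamma_j$.

Borrowing a term of Robertson and Seymour \cite{RS}, we call
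\emph{$\rho$-tangle} a partition of the discs of perimeter less than $2\rho$
into \emph{small} and \emph{large} ones such that:
\begin{itemize}
\item[(T1)] a large disc cannot be cut by an arc into two small discs;
\item[(T2)] the diameters of large discs have a positive lower bound;
\item[(T3)] the two discs bounded by a curve are not both small.
\end{itemize}

Part (a) of the next lemma is an abstract version of
\cite[Proposition 4.1]{Liu}, and we follow Liu's idea of combining shortcuts
with the area of the hemisphere. A similar cutting argument for planar graphs
appears in \cite{AST}.

\begin{lemma}\label{lemtangle}
Assume that $\Sigma$ carries a $\rho$-tangle. Then:
\begin{itemize}
\item[(a)] every large disc has area at least $2\rho^2/\pi$;
\item[(b)] the complement of a generic smooth loop of length less than
$2\rho$ has a component of area at least $2\rho^2/\pi$;
\item[(c)] every loop of length less than $2\rho$ has a filling which
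vanishes on a set of area at least $2\rho^2/\pi$.
\end{itemize}
\end{lemma}

Here generic means immersed, with only transverse double points.

\begin{proof}
We start with a cutting principle. Let $G\subset\Sigma$ be a connected finite
graph with no cut point and of total length less than $2\rho$, which contains
the boundary of a large disc $D$. Then some face of $G$ inside $D$ is a large
disc. Indeed, if $G$ meets the interior of $D$, it contains an arc which cuts
$D$ in two. One of the two pieces is large by (T1), and we repeat.

(a) Let $D'$ be a disc of perimeter $L$ and let $0<e\leq L$. Assume that
$d_{D'}\geq d_{\partial D'}-e$ on $\partial D'\times\partial D'$. We claim
that
\begin{equation}\label{pu}
|D'|+L\sqrt{eL}\geq \frac{L^2}{2\pi}.
\end{equation}
Attach to $\partial D'$ a flat cylinder of height $\sqrt{eL}$. A path which
crosses this cylinder with horizontal displacement $x\leq L/2$ has length at
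least $\sqrt{x^2+eL}\geq x+e/2$. So the boundary of the enlarged disc has no
shortcut. As in \cite{Gromov83}, we identify its antipodal points and get a
projective plane with systole $L/2$. Pu's inequality \cite{Pu}, which extends
to piecewise smooth metrics by approximation, gives \eqref{pu}.

Assume now that $D$ is large and $|D|<2\rho^2/\pi$. Choose $L_0$ with
$\sqrt{2\pi|D|}<L_0<2\rho$. There is $e\in(0,L_0)$ such that \eqref{pu} fails
for all discs $D'\subset D$ with perimeter in $[L_0,2\rho)$. Such a disc is
cut by an arc which is shorter by at least $e/2$ than both boundary arcs with
the same ends. If $D'$ is large then so is one of the two pieces, and its
perimeter is smaller by at least $e/2$. Hence every large disc in $D$
contains a large disc of perimeter less than $L_0$.

Choose $\delta>0$ so small that closed balls of radius at most $2\delta$ are
smooth discs of perimeter less than $2\rho-L_0$, and contain neither a large
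disc nor $\Sigma\setminus D$. Such a ball does not contain the boundary of a
large disc $D'\subset D$. Cover $\Sigma$ by finitely many open balls
$B(x_i,\delta)$. Let $D'\subset D$ be large with perimeter less than $L_0$,
and pick $i$ such that $B(x_i,\delta)$ meets $\partial D'$. For a generic
$\delta'\in(\delta,2\delta)$, the circle $\partial B(x_i,\delta')$ crosses
$\partial D'$ transversally, at two points or more. The cutting principle,
applied to the union of these two curves, gives a large disc in $D'$ which
lies on one side of the circle. By the choice of $\delta$ it is disjoint from
$B(x_i,\delta)$.

These two operations can be alternated indefinitely, and each round uses a
new index $i$. This is a contradiction.

(b) Add to the loop a tiny circle around each double point. The resulting
graph has no cut point and has length less than $2\rho$. Any of its cycles
bounds a large disc by (T3). So one of its faces is large, and (a) applies.

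(c) Let $u$ be a filling of the loop $\gamma$. Take generic loops
$\gamma_j\to\gamma$ of length less than $2\rho$, with fillings $u_j\to u$. By
(b) there are integers $k_j$ with $|\{u_j=k_j\}|\geq2\rho^2/\pi$. Since
$|\{u_j\neq u\}|\to0$, the $k_j$ are bounded. If $k$ is a value which they
take infinitely often, then $u-k$ is the required filling.
\end{proof}

A \emph{triple} consists of three paths $c_1,c_2,c_3$ with the same initial
point and the same final point. Its \emph{size} is $\max_i\Len(c_i)$, and its
\emph{loops} are $c_1c_2^{-1}$, $c_2c_3^{-1}$ and $c_3c_1^{-1}$. The next
lemma uses the second variation to control lengths under Ricci flow, in the
spirit of \cite{Hamilton95} and \cite{ChowWan}.

\begin{lemma}\label{lemtriple}
Let $g_t$ solve $\partial_tg=-2Kg$ on $\Sigma$ for $t$ near $t_0$. Let
$\rho(t)$ be smooth and positive, with $\rho'(t_0)<-\pi^2/\rho(t_0)$. Then
every triple of $g_{t_0}$-size at most $\rho(t_0)$ is a limit of triples
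$T_j$ of $g_{t_j}$-size less than $\rho(t_j)$, where $t_j<t_0$ and
$t_j\to t_0$.
\end{lemma}

\begin{proof}
We work in the metric $g_{t_0}$ and write $\rho=\rho(t_0)$. The set of
triples which satisfy the conclusion is closed. So we may assume that each
path of our triple $T$ either has length less than $\rho$, or has length
$\rho$ and minimizes length among nearby paths with the same ends. Triples of
size less than $\rho$ satisfy the conclusion, so we may also assume that
\begin{equation}\label{locmin}
T\text{ is not a limit of triples of size less than }\rho.
\end{equation}
The paths of length less than $\rho$ can follow any small motion of the
endpoints $x,y$, and we ignore them. Up to parametrization and repetition,
the others are distinct unit speed geodesics $\gamma_1,\dots,\gamma_k$, with
$1\leq k\leq3$. Their index forms $I_i(z)=\int_{\gamma_i}z'^2-Kz^2$ are
nonnegative on functions which vanish at both ends.

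Let $v_i$ and $w_i$ be the initial and final velocities of $\gamma_i$. The
first variation of its length is the linear form
\[\phi_i(\xi)=\langle\xi_y,w_i\rangle-\langle\xi_x,v_i\rangle,\qquad
\xi=(\xi_x,\xi_y)\in T_x\Sigma\oplus T_y\Sigma .\]
The $v_i$ are distinct points of a circle, so the $\phi_i$ are affinely
independent. By \eqref{locmin} no $\xi$ makes all of them negative. Hence
$\sum\lambda_i\phi_i=0$ for some $\lambda_i\geq0$ with $\sum\lambda_i=1$, and
the image of $(\phi_1,\dots,\phi_k)$ is the whole hyperplane
$\lambda^\perp\subset\R^k$. In other words:
\begin{equation}\label{equalize}
\text{for each }m\in\R^k\text{ there is }\zeta\text{ with }
m_i+\phi_i(\zeta)=\textstyle\sum_j\lambda_jm_j\text{ for all }i.
\end{equation}

Let $J=\{i:\lambda_i>0\}$. The vectors $\lambda_iv_i$ and the vectors
$\lambda_iw_i$ form two triangles, possibly degenerate, with the same side
lengths. So there is a linear isometry $R:T_x\Sigma\to T_y\Sigma$ with
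$Rv_i=w_i$ for $i\in J$. For $i\in J$, let $n_i$ be a parallel unit normal
along $\gamma_i$. Set $z_i=1$ if $Rn_i(0)=n_i(\rho)$, and
$z_i(s)=\cos(\pi s/\rho)$ if $Rn_i(0)=-n_i(\rho)$.

Let $e\in T_x\Sigma$ and $\xi=(e,Re)$. Then $\phi_i(\xi)=0$ for $i\in J$. At
most one index lies outside $J$. After changing the sign of $e$ if necessary,
we thus have $\phi_i(\xi)\leq0$ for all $i$. Choose fields $X_i$ along
$\gamma_i$ with end values $\xi$, such that for $i\in J$ the normal part of
$X_i$ is $\langle e,n_i(0)\rangle z_in_i$. Vary $\gamma_i$ with velocity
$X_i$ and with endpoints $\exp(\tau\xi+\tau^2\zeta)$. For $\tau>0$ its length
is at most
\[\rho+\tau^2\big(\tfrac12I_i(X_i^\perp)+\phi_i(\zeta)\big)+o(\tau^2).\]
By \eqref{equalize} and \eqref{locmin} we get
$\sum\lambda_iI_i(X_i^\perp)\geq0$. Summing over $e$ in an orthonormal basis
gives $\sum_{i\in J}\lambda_iI_i(z_i)\geq0$. Now
$I_i(1)=-\int_{\gamma_i}K$, and
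\[I_i\big(\cos\tfrac{\pi s}\rho\big)\leq
I_i\big(\cos\tfrac{\pi s}\rho\big)+I_i\big(\sin\tfrac{\pi s}\rho\big)
=\frac{\pi^2}\rho-\int_{\gamma_i}K.\]
Therefore $\sum\lambda_i\int_{\gamma_i}K\leq\pi^2/\rho$.

Finally, vary the $\gamma_i$ with endpoints $\exp(\tau\zeta)$. Their lengths
for $g_{t_0-\tau}$ are
$\rho+\tau\big(\int_{\gamma_i}K+\phi_i(\zeta)\big)+o(\tau)$. With $\zeta$
given by \eqref{equalize}, they are all at most
$\rho+\tau\pi^2/\rho+o(\tau)$. This is less than $\rho(t_0-\tau)$ for small
$\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmarea}]
Assume that $A=|\Sigma|<4r^2/\pi$. The Ricci flow $g_t$ of $\Sigma$ exists
for $0\leq t<A/8\pi$ and has area $A(t)=A-8\pi t$, see
\cite{Hamilton88,Chow}. Choose $\rho_0<r$, $\kappa>2\pi^2$ and $\eps>0$ such
that $\rho(t)=\sqrt{\rho_0^2-\kappa t}$ satisfies
\begin{equation}\label{gap}
\frac{2\rho(t)^2}{\pi}\geq\frac{A(t)}2+\eps
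\qquad\text{for }0\leq t<\frac A{8\pi}.
\end{equation}
At time $t$, we say that a filling $u$ is \emph{light} if
$|\{u\neq0\}|<A(t)/2$. A loop has at most one light filling. We say that a
triple is \emph{good} if its three loops have light fillings and the sum of
these fillings, which is a constant integer, is zero. If $T_j\to T$,
$t_j\to t$ and $T$ is good at time $t$, then $T_j$ is good at time $t_j$ for
large $j$, because fillings converge in $L^1$. Consider the property
\[(P_t)\qquad\text{every triple of $g_t$-size at most $\rho(t)$ is good at
time $t$.}\]

\emph{Step 1: $(P_0)$ holds.} Let $\beta$ be a closed $2$-form on $U$ with
$\int_\Sigma f^*\beta\neq0$. If a loop $\gamma$ lies in $B_\Sigma(x,r)$, the
geodesic cone over $f\circ\gamma$ with apex $f(x)$ is well defined and lies
in $U$. By Stokes' formula, the integral of $\beta$ over this cone does not
change when $x$ moves continuously among such points. For $\Len(\gamma)<2r$,
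let $\Theta(\gamma)$ be its value for $x$ on $\gamma$. Then $\Theta$ is
continuous. If the three loops of a triple have length less than $2r$, they
can all be coned from the initial point, so their values of $\Theta$ add up
to zero.

Declare a disc $D$ of perimeter less than $2r$ to be small if
$\int_Df^*\beta=\Theta(\partial D)$. This defines an $r$-tangle: (T1) follows
from the additivity of $\Theta$, (T2) holds because discs of diameter less
than $r$ can be coned off in $U$, and (T3) holds because
$\int_\Sigma f^*\beta\neq0$. Since $2r^2/\pi>A/2$, Lemma \ref{lemtangle}(c)
shows that each loop $\gamma$ of length less than $2r$ has a light filling
$u_\gamma$. We claim that
\begin{equation}\label{theta}
\int_\Sigma u_\gamma\,f^*\beta=\Theta(\gamma).
\end{equation}
By continuity we may assume that $\gamma$ is generic. Split it at double
points into simple loops. Let $D_j$ be the disc which is bounded by the
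$j$-th loop and avoids the component given by Lemma \ref{lemtangle}(b). Then
$u_\gamma=\sum\pm1_{D_j}$, with signs given by the orientations. Each $D_j$
has area less than $A/2$, so it is small by Lemma \ref{lemtangle}(a). Moving
all the apexes along $\gamma$ to the same point and summing, we get
\eqref{theta}.

If a triple has size less than $r$ and its light fillings have sum $k$, then
\eqref{theta} gives $k\int_\Sigma f^*\beta=0$. Hence the triple is good.

\emph{Step 2: consequences of $(P_t)$.} Assume $(P_t)$, and declare a disc of
$g_t$-perimeter less than $2\rho(t)$ to be small if its area is less than
$A(t)/2$. Then (T2) and (T3) are clear. To check (T1), let such a disc $D$ be
cut into two small discs $D_1$ and $D_2$. The cut and the two boundary arcs
form a triple with $\Len(c_1)\geq\Len(c_2)\geq\Len(c_3)$ and
$\Len(c_1)+\Len(c_2)<2\rho(t)$. Slide the initial point along $c_1$ by
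$(\Len(c_1)-\Len(c_2))/2$, which shortens $c_1$ and extends $c_2$ and $c_3$.
The fillings are unchanged and the size is now less than $\rho(t)$, so the
triple is good. Hence $1_D=1_{D_1}+1_{D_2}$ is light, and $D$ is small.

We thus have a $\rho(t)$-tangle. By Lemma \ref{lemtangle}(c) and \eqref{gap},
each loop of $g_t$-length less than $2\rho(t)$ has a filling $u$ with
\begin{equation}\label{uniform}
|\{u\neq0\}|\leq\tfrac12A(t)-\eps.
\end{equation}
In particular $(P_t)$ fails as soon as $A(t)<2\eps$.

\emph{Step 3: conclusion.} Let $t_0$ be the infimum of the times at which
$(P_t)$ fails. By the Arzel\`a--Ascoli theorem, and since being good is an
open condition, $(P_{t_0})$ fails. Thus $t_0>0$. Let $T$ be any triple of
$g_{t_0}$-size at most $\rho(t_0)$, and let $T_j$ and $t_j$ be given by Lemma
\ref{lemtriple}. At time $t_j$, the light fillings of the loops of $T_j$ have
sum zero and satisfy \eqref{uniform}. As in the proof of Lemma
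\ref{lemtangle}(c), they subconverge in $L^1$ to fillings of the loops of
$T$. These have sum zero and satisfy \eqref{uniform} at time $t_0$. So $T$ is
good and $(P_{t_0})$ holds, a contradiction.
\end{proof}

\section{The 3-manifolds with injectivity radius at least
\texorpdfstring{$\pi/2$}{pi/2}}\label{sectop}

\begin{proof}[Proof of Theorem \ref{thmtop}]
If $\pi_1(M)$ is finite, then $M$ is diffeomorphic to a spherical space form
by Perelman's work \cite{Perelman}. If it is not $\Sp^3$, then
$\sys_g\geq2\inj_g\geq\pi$, and Theorem \ref{thmsys} shows that $(M,g)$ is
the round $\RP^3$.

Assume now that $\pi_1(M)$ is infinite. Since $M$ has positive scalar
curvature it is not aspherical \cite{GL}, so $\pi_2(M)\neq0$. Let $\tilde M$
be the universal cover, whose injectivity radius is at least $\inj_g$. The
group
\[\pi_2(M)\simeq H_2(\tilde M;\mathbb Z)\simeq H^1_c(\tilde M;\mathbb Z)\]
is torsion free. So a homotopically nontrivial immersed sphere lifts to a
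sphere which is nonzero in $H_2(\tilde M;\R)$. By Theorem \ref{thmarea} with
$U=\tilde M$, its area is at least $4\inj_g^2/\pi$. If $M$ is not covered by
$\Sp^2\times\Sp^1$, we apply Theorem \ref{thmXu} to $M$ or to its orientation
cover and get
\[\inj_g\leq\pi\sqrt{\frac{2-\sqrt2}{4-\sqrt2}}<0.477\pi,\]
contrary to our assumption.

Hence $M$ is covered by $\Sp^2\times\Sp^1$. By \cite{Tollefson} it is one of
the two $\Sp^2$-bundles over $\Sp^1$, or $\RP^2\times\Sp^1$, or
$\RP^3\#\RP^3$. The last two manifolds contain an embedded $\RP^2$. For them
Theorem \ref{thmsys} gives $\sys_g<\pi$, so they are excluded.
\end{proof}

\section{Small spheres in bands of finite width}\label{secband}

From now on we rescale the metric so that the curvature assumption reads
$\scal_g\geq2$, and we set $\ell=\pi/\sqrt3$. In Theorem \ref{thmband} we
then have $b-a>10\ell$, and we look for a sphere of area at most $4\pi$. The
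critical width in Lemma \ref{lemcross} is $2\ell$.

\begin{proof}[Proof of Theorem \ref{thmband}]
We argue by contradiction and assume that
\begin{equation}\label{contra}
\text{every sphere in $V$ which separates $p$ from $q$ has area}>4\pi.
\end{equation}
Since $M$ is simply connected, every closed connected surface separates it.

Fix $\delta\in(0,\ell/10)$ with $10\ell+15\delta<b-a$, and set
$L=4\ell+6\delta$. Smoothing a multiple of $d(p,\cdot)$, we get a smooth
proper function $\sigma$ with $|\nabla\sigma|<1$, such that
$|\sigma-d(p,\cdot)|<\delta$ on $\bar B(p,b)$ and $\sigma>b-\delta$
elsewhere. Choose $t_-$ and $t_+=t_-+2\ell+\delta$ such that
\[a+\delta<t_--L,\qquad t_++L<b-\delta,\]
and such that $t_\pm$, $t_--L$ and $t_++L$ are regular values of $\sigma$.

\medskip
\emph{Step 1: a mean convex barrier.} On $\{t_-\leq\sigma\leq t_+\}$, let $h$
be a smooth nonincreasing function of $\sigma$ which vanishes on an interval
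of length greater than $2\ell$. We take it so large at $t_-$ and so negative
at $t_+$ that \eqref{barrier} holds with
$\partial_{\rm in}=\{\sigma=t_-\}$. The boundary of a minimizer of $\F$ has
intersection number $1$ with a path from $p$ to $q$. So one of its components
$\Sigma_*$ separates $p$ from $q$, with $\nu$ pointing to the side of $q$.

By Lemma \ref{lemcross}, the mean curvature $h$ does not change sign on
$\Sigma_*$. It does not vanish identically on $\Sigma_*$ either. Otherwise we
would have $P\geq1$, and \eqref{stab} with $u=1$ would show that $\Sigma_*$
is a sphere of area at most $4\pi$. After running the mean curvature flow for
a short time, we may therefore assume that
$\Sigma_*\subset\{t_-<\sigma<t_+\}$ is strictly mean convex as the boundary
of one of its two sides. Let $\hat N$ be the closure of this side, and let
$o\in\{p,q\}$ be the point it contains. We set
\[s=t_--\sigma\ \text{ if }o=p,\qquad s=\sigma-t_+\ \text{ if }o=q,\]
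\[N=\hat N\cap\{t_--L\leq\sigma\leq t_++L\}.\]
Then $N$ is a compact subset of $V$, $s<0$ on $\Sigma_*$, and $s(o)>L$.

If $o=q$, then $d(p,\cdot)\geq d(p,\Sigma_*)$ on $\hat N$, so $\partial N$
consists of $\Sigma_*$ and of $N\cap\{s=L\}$. If $o=p$ there may be further
boundary components, contained in $\{\sigma=t_++L\}$, which we call
\emph{lateral}. We make them strictly mean convex by a conformal change of
the metric of $N$, supported in $\{\sigma>t_++L-\delta\}$.

\medskip
\emph{Step 2: a family of prescribed mean curvatures.} Let
$H_0(s)=\frac14\sin(\frac{\sqrt3}2s)$. For $0\leq s\leq\ell$ we have
\[\int_s^\ell H_0=\frac43H_0'(s),\qquad
\int_0^\ell H_0=\frac1{2\sqrt3}<0.3,\qquad
\frac4{3H_0(\ell)}=\frac{16}3<3\ell .\]
Let $\eta$ be the product of $H_0'$ with a cutoff function which takes values
in $[0,1]$, is supported in $(0,\ell)$ and equals $1$ except very near $0$
and $\ell$. Let $H(s)=\int_0^s\eta$. Then $H\leq H_0$, and $H$ is uniformly
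close to $H_0$ on $[0,\ell]$. Since $H_0'(s)\geq c(\ell-s)$ there for some
$c>0$, we can arrange that
\begin{equation}\label{eta}
\int_s^\ell H\geq1.3\,\eta(s)\ \text{ on }[0,\ell],\qquad
\int_0^\ell H\leq0.3,\qquad \frac4{3H(\ell)}<3\ell .
\end{equation}
Choose smooth functions $\chi,\theta,\psi:\R\to[0,1]$ such that:
\begin{itemize}
\item $\chi(s)=0$ for $s\leq\ell$, and $\chi(s)=1$ for
$s\geq4\ell-\frac4{3H(\ell)}$;
\item $\theta(s)=0$ for $s\leq3\ell+4\delta$, and $\theta(s)=1$ for
$s\geq3\ell+5\delta$;
\item $\psi$ has compact support and equals $1$ on $[0,\Lambda]$, where
$\Lambda>1+\max|H_{\partial N}|$.
\end{itemize}
For $\lambda\in[0,2]$ we set
\[f_\lambda=\min(1,\lambda)\,\eta+\min(1,2-\lambda)\,\theta,\]
so that $0\leq f_\lambda\leq1$, $f_0=\theta$ and $f_2=\eta$. We define
$h_\lambda$ by
\[h_\lambda'=\psi(h_\lambda)\big(\tfrac34\chi h_\lambda^2+f_\lambda\big),
\qquad h_\lambda(s)=0\ \text{ for }s\leq0.\]
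These functions are smooth, nonnegative and nondecreasing, and they depend
continuously on $\lambda$ in the smooth topology. On $[0,\ell]$ we have
$h_\lambda=\min(1,\lambda)H$.

Moreover $h_\lambda(L)\geq\Lambda$. For $\lambda\leq1$, this is because
nonnegative solutions of $y'=\frac34y^2+1$ blow up within time $\ell$. For
$\lambda\geq1$, it is because solutions of $y'=\frac34y^2$ with
$y\geq H(\ell)$ blow up within time $\frac4{3H(\ell)}$.

\medskip
\emph{Step 3: the minimizers.} We call \emph{admissible} the sets $\Omega$ of
finite perimeter such that $\hat N\cap\{s>L\}\subset\Omega\subset\hat N$ and
$\partial\Omega$ lies in the interior of $N$. Thus each lateral component may
lie either inside or outside $\Omega$, together with the region behind it.
This gives finitely many choices. For each of them \eqref{barrier} holds with
$h=h_\lambda(s)$, since $h$ vanishes on $\Sigma_*$ and on the lateral
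components. So
\[\F_\lambda(\Omega)=|\partial\Omega|+\int_{N\setminus\Omega}h_\lambda(s)\]
has smooth minimizers among admissible sets.

Let $\Omega$ be a minimizer and let $\Omega^o$ be its component which
contains $o$. Then $M\setminus\Omega^o$ is connected. Indeed, if it had a
component which does not contain $M\setminus\hat N$, we could add that
component to $\Omega$. This would lower $\F_\lambda$, because
$h_\lambda\geq0$. As $M$ is simply connected,
$\Sigma(\Omega)=\partial\Omega^o$ is therefore connected. It separates $p$
from $q$.

The surface $\Sigma(\Omega)$ avoids the region where the metric was changed.
Indeed, if $o=p$ it meets a shortest path from $p$ to $\Sigma_*$, so it meets
$\{\sigma\leq t_++2\delta\}$. By Lemma \ref{lemcross} it lies in
$\{\sigma<t_++3\ell\}$.

Since $h_\lambda'\leq\frac34h_\lambda^2+f_\lambda$ and $|\nabla s|<1$, we
have on $\Sigma(\Omega)$
\[P\geq1-f_\lambda(s)|\nabla s|>0.\]
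Taking $u=1$ in \eqref{stab}, we see that $\Sigma(\Omega)$ is a sphere and
that
\begin{equation}\label{error}
|\Sigma(\Omega)|\leq4\pi+\int_{\Sigma(\Omega)}f_\lambda(s).
\end{equation}

\medskip
\emph{Step 4: the minimizer jumps.} Say that a minimizer $\Omega$ is
\emph{near} if $\Sigma(\Omega)$ meets $\{s\leq\ell\}$, and \emph{far} if
$\Sigma(\Omega)$ meets $\{s\geq3\ell+4\delta\}$. The function $f_\lambda$
vanishes on $[\ell,3\ell+4\delta]$. By \eqref{contra} and \eqref{error},
every minimizer is thus near or far. For the same reason, all minimizers are
far when $\lambda=0$ and near when $\lambda=2$. By Lemma \ref{lemcross}, the
extrema of $s$ on $\Sigma(\Omega)$ satisfy
\begin{equation}\label{types}
\begin{array}{lll}
\min s\leq\ell, & \max s<3\ell+\delta & \text{if $\Omega$ is near,}\\[2pt]
\min s>\ell+3\delta,\quad & \max s\geq3\ell+4\delta\quad
& \text{if $\Omega$ is far.}
\end{array}
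\end{equation}

By smooth compactness of minimizers, the set of $\lambda$ for which there is
a near minimizer is closed, and so is the set of $\lambda$ for which there is
a far one. These two sets are nonempty and cover $[0,2]$, so they intersect.
We fix $\lambda$ in the intersection and drop it from the notation. Let
$\Omega_2$ be a near minimizer and $\Omega_0$ a far one. Since
\[\F(\Omega_0\cap\Omega_2)+\F(\Omega_0\cup\Omega_2)\leq
\F(\Omega_0)+\F(\Omega_2),\]
the set $\Omega_1=\Omega_0\cap\Omega_2$ is a minimizer too.

We check that $\Omega_1$ is far. The distance from $p$ to $\Sigma(\Omega)$,
in the original metric, is within $\delta$ of $\min_{\Sigma(\Omega)}\sigma$.
If $o=p$, then \eqref{types} shows that this distance is strictly smaller for
far minimizers than for near ones, and it cannot increase when $\Omega$
shrinks. If $o=q$, it is strictly larger for far minimizers than for near
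ones, and it cannot decrease when $\Omega$ shrinks. In both cases the claim
follows from $\Omega_1\subset\Omega_0$.

\medskip
\emph{Step 5: the area lost in the jump.} We set
\[\Sigma_i=\Sigma(\Omega_i),\qquad E=|\Sigma_2|-|\Sigma_1|,\]
\[O_2=\Omega_2^o,\qquad O_1=\Omega_1\cap O_2,\qquad W=O_2\setminus O_1.\]
The components of $\Omega_2$ have disjoint closures, so competitors can be
modified inside $O_2$ alone. Hence both $O_1$ and $O_2$ minimize
$|\partial O|+\int_{N\cap O_2\setminus O}h$ among the sets $O$ which lie
between them and have their boundary in the interior of $N$. Comparing $O_1$
with $O_2$, and using $\Sigma_1\subset\partial O_1$, we get
\begin{equation}\label{jump}
E=|\partial O_1\setminus\Sigma_1|+\int_{W\cap N}h .
\end{equation}

For almost every $t\in(0,\ell)$ we now compare $O_2$ with
$O_1\cup(O_2\cap\{s>t\})$. Since $\Sigma_1\subset\{s>\ell\}$ and $h\geq0$,
this gives
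\[|\Sigma_2|\leq|\Sigma_2\cap\{s>t\}|+|W\cap\{s=t\}|
+|\partial O_1\setminus\Sigma_1|+\int_{W\cap N}h ,\]
that is,
\[|\Sigma_2\cap\{s\leq t\}|\leq|W\cap\{s=t\}|+E.\]
We multiply by $h(t)$ and integrate over $(0,\ell)$. By the coarea formula,
\eqref{jump} and \eqref{eta}, the right hand side gives at most
\[\int_{W\cap N}h+E\int_0^\ell h\leq1.3\,E.\]
By \eqref{types} the function $\theta(s)$ vanishes on $\Sigma_2$. So by
Fubini's theorem and \eqref{eta}, the left hand side gives
\[\int_{\Sigma_2\cap\{s\leq\ell\}}\Big(\int_{\max(s,0)}^\ell h(t)\,dt\Big)
\geq1.3\int_{\Sigma_2}f(s).\]
Hence $E\geq\int_{\Sigma_2}f(s)$. Together with \eqref{error}, this yields
\[|\Sigma_1|=|\Sigma_2|-E\leq4\pi,\]
which contradicts \eqref{contra}.
\end{proof}

\begin{remark}
The error term cannot be removed once a circle factor is added. On
$(-\frac w2,\frac w2)\times\Sp^2\times\Sp^1$, the metric
$dt^2+R^2g_{\Sp^2}+\cos^2(\pi t/w)\,d\vartheta^2$ has scalar curvature
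$2/R^2+2\pi^2/w^2$. However large $w$ is, this is at least $2$ for some
$R>1$, and all homologically nontrivial spheres have area at least
$4\pi R^2$.
\end{remark}

\section{The diameter bound}\label{secdiam}

We keep the normalization $\scal_g\geq2$. The threshold for the injectivity
radius is then $\pi$, and $D_0$ becomes $D=10\ell+\pi$.

\begin{lemma}\label{lemneck}
Let $(M^3,g)$ be complete and simply connected, and let $R>D$. Assume that at
each point of $B(p,R)$ the scalar curvature is at least $2$ and the
injectivity radius is at least $\pi$. If $M\neq\bar B(p,D)$, then $B(p,R)$
contains an open set isometric to $\Sp^2(1)\times(-\eps,\eps)$.
\end{lemma}

\begin{proof}
Pick $q$ with $D<d(p,q)<R$, and set $a=\pi/2$ and $b=d(p,q)-\pi/2$. The
points of $V=\{a<d(p,\cdot)<b\}$ are at distance greater than $\pi/2$ from
both $p$ and $q$. So a geodesic of length less than $\pi$ with both ends in
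$V$ lies in $U=M\setminus\{p,q\}$. A sphere in $V$ which separates $p$ from
$q$ is nonzero in $H_2(U;\R)$, since it has intersection number $\pm1$ with
an arc from $p$ to $q$. By Theorem \ref{thmarea}, all such spheres have area
at least $4\pi$. By Theorem \ref{thmband}, one of them has area exactly
$4\pi$. Theorem \ref{thmsplit} applies to that sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmloc}]
The assumptions lift to a ball of the same radius $4\sqrt3\pi>D$ in the
universal cover $\tilde M$. This ball cannot contain
$\Sp^2(1)\times(-\eps,\eps)$, in which there are conjugate points at distance
$\pi$. By Lemma \ref{lemneck} the ball is all of $\tilde M$. So $M$ is closed
with finite fundamental group, and the assumptions hold everywhere. Theorem
\ref{thmtop} shows that $M$ is diffeomorphic to $\Sp^3$. Applying Lemma
\ref{lemneck} at every point of $M$, we get $\diam(M,g)\leq D$.
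\end{proof}

For the borderline case we need to know that a cylindrical piece cannot end.

\begin{lemma}\label{lemextend}
Let $(M^3,g)$ be complete, with $\scal_g\geq2$ and $\inj_g\geq\pi$. Let
$\Sigma$ be an embedded totally geodesic sphere of curvature $1$, along which
the curvature tensor of $M$ is that of $\Sigma\times\R$. Then a tubular
neighborhood of $\Sigma$ is isometric to $\Sp^2(1)\times(-\eps,\eps)$.
\end{lemma}

\begin{proof}
Let $t$ be the signed distance to $\Sigma$ on a tubular neighborhood $U$.
Along geodesics of $\Sigma$, the component of a Jacobi field normal to
$\Sigma$ is an affine function. By compactness there is thus $\eps_0>0$ with
the following property. If $x\in U$ and $X\in T_xM$ satisfy $|X|\leq\pi$,
$|t(x)|\leq\eps_0$ and $|dt(X)|\leq\eps_0$, then the geodesic
$\exp_x([0,1]X)$ lies in $U$ and
\[|t(\exp_xX)-t(x)-dt(X)|\leq\tfrac12\big(|t(x)|+|dt(X)|\big).\]
In particular $|dt(X)|\leq3|t(x)|+2|t(\exp_xX)|$.

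Let $\Sigma'\subset\{|t|\leq\eps_0/10\}$ be a normal graph over $\Sigma$, and
let $c$ be a path in $\Sigma'$ which starts at $x$ and has length less than
$\pi$. Since $\inj_g\geq\pi$, the vector $X(\tau)=\exp_x^{-1}c(\tau)$ depends
continuously on $\tau$, and $X(0)=0$. Whenever $|dt(X(\tau))|\leq\eps_0$, we
have in fact $|dt(X(\tau))|\leq\eps_0/2$. By continuity this holds for all
$\tau$, so the minimizing geodesic between the ends of $c$ lies in $U$.
Theorem \ref{thmarea} gives $|\Sigma'|\geq4\pi$, and we conclude with Theorem
\ref{thmsplit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdiam}]
If the universal cover $\tilde M$ has diameter at most $D$, then $M$ is
closed with finite fundamental group. By Theorem \ref{thmtop} it is
diffeomorphic to $\Sp^3$, and we are done.

Otherwise, Lemma \ref{lemneck} gives a sphere in $\tilde M$ whose normal
exponential map $\Psi:\Sp^2(1)\times\R\to\tilde M$ is a local isometry near
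$\Sp^2\times\{0\}$. Let $I$ be the largest open interval containing $0$ such
that $\Psi$ is a local isometry on $\Sp^2\times I$. Assume that $I$ has a
finite end $T$. By continuity $\Psi(\cdot,T)$ is a totally geodesic isometric
immersion of $\Sp^2(1)$, along which the curvature tensor is that of the
product. It is injective, since $\tilde M$ has no geodesic loop of length at
most $\pi$. By Lemma \ref{lemextend}, $\Psi$ is a local isometry near
$\Sp^2\times\{T\}$, which contradicts the choice of $I$. Hence $I=\R$. So
$\Psi$ is a Riemannian covering, and therefore an isometry.
\end{proof}

\appendix
\section{Long spheres below the threshold}\label{secex}

We check that $\pi/\sqrt3$ cannot be lowered in Theorem \ref{thmdiam}. Let
$0<\eps<a$, and let $\mathcal E\subset\R^4$ be the solid ellipsoid of
revolution with semi-axes $a,\eps,\eps,\eps$. Let $(\Sp^3,g)$ be the set of
points at distance $1$ from $\mathcal E$, with the induced metric. Its
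diameter is at least $2a$.

The principal radii of curvature of this hypersurface are those of
$\partial\mathcal E$ increased by $1$. So its sectional curvatures lie in
$(0,1)$. The two radii of $\partial\mathcal E$ in the directions of rotation
are at most $\eps$, hence $\scal_g\geq2/(1+\eps)^2$.

Each geodesic lies in a hyperplane which contains the axis, and thus in a
totally geodesic $2$-sphere with $0<K<1$. By Klingenberg's injectivity radius
estimate for surfaces \cite{Klingenberg}, closed geodesics have length at
least $2\pi$. The conjugate radius of $g$ is at least $\pi$, so
$\inj_g\geq\pi$. After rescaling we obtain metrics with
\[\scal\geq6,\qquad \inj\geq\frac{\pi}{\sqrt3(1+\eps)},\qquad
\diam\geq\frac{2a}{\sqrt3(1+\eps)},\]
where $\eps$ is as small and $a$ as large as we wish.

\end{document}
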